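\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}

\newcommand{\Part}{\mathcal{P}}
\renewcommand{\phi}{\varphi}
\newcommand{\Prod}{\mathrm{Pr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\NC}{\mathit{NC}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\cut}{cut}

\title[Crossing diagonals]{A short proof that free stochastic measures vanish on
crossing diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L54; Secondary 60G51, 05A18}

\begin{document}

\begin{abstract}
We give a short proof of Anshelevich's theorem that the free stochastic measure of a
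crossing partition is zero, with convergence in the operator norm. Beyond the basic
properties of free cumulants, it uses only the definition of a crossing and the pigeonhole
principle. The same argument shows that all the stochastic measures exist. One further lemma
gives the best rate of convergence common to all crossing partitions.
\end{abstract}

\maketitle

\section{Introduction}

Rota and Wallstrom \cite{RW97} built the theory of multiple stochastic integrals on the
decomposition of a product space into diagonals, one for each set partition. Anshelevich
\cite{Ans00} carried their approach over to bounded processes with free increments. Split an
increment $X$ into free identically distributed parts $X_1, \ldots, X_N$, and add up the
products $X_{w_1} \cdots X_{w_k}$ in which the indices coincide exactly as a partition $\pi$
prescribes. The norm limit of these sums is the stochastic measure $\St_\pi$. The theory
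rests on Theorem 1 of \cite{Ans00}: if $\pi$ has a crossing, then $\St_\pi = 0$.

The proof in \cite{Ans00} expands the $2n$-th moment of such a sum over partitions $\sigma$
of $2nk$ points, crossing or not, and then over the noncrossing refinements of each
$\sigma$. It therefore needs two estimates. One bounds from below the number of cuts that
make $\sigma$ noncrossing. The other bounds from above the number of the $\sigma$'s, and for
this an asymptotic result of Biane and Speicher \cite[Theorem 5.3.4]{BS98} is invoked. The
first estimate is false as stated, as is the rate of convergence deduced from it; see
Section \ref{sec:BM}. (Our references are to the version of \cite{Ans00} dated October 27,
1999.) We know of no other proof of the theorem. The sequel \cite{Ans02} states it for
unequal subdivisions and refers back to the original argument, while \cite{AW18} treats
related limits for unbounded processes in weaker topologies.

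The proof below needs neither estimate, because the partitions $\sigma$ never appear in it.
We fix a noncrossing partition $\tau$ in the moment-cumulant formula, and read its
coefficient as the probability that a random labelling of the classes of $\tau$ meets the
constraints on the indices. Each of the $2n$ factors in the moment contains a crossing, and
the crossing provides a class whose label must repeat a letter lying to the left of the
whole class, or one lying to its right. One of the two directions occurs $n$ times. Drawing
the labels from that side shows that the probability is at most $N^{-n}$, and the theorem
follows.

We keep from \cite{Ans00}, which in turn draws on \cite{Bia98,BS98}, the plan of computing
the norm from high moments, and of absorbing the cumulants and the number of noncrossing
partitions into an exponential factor. Norms are also estimated through moments and
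cumulants in \cite{KS07,dlS09}. Attention to the first and last points of classes is
familiar from the coding of noncrossing partitions by lattice paths \cite{NS06}, and the
distinction between free and forced indices from the moment method for random matrices. What
we add is the alternative in Lemma \ref{lem:alt} and its use in two directions.

Section \ref{sec:NotDef} fixes the notation and recalls three textbook facts. Section
\ref{sec:main} contains the entire proof of the theorem. The last two sections are
supplements. In Section \ref{sec:rate} we improve the rate from $N^{-1/2}$ to the optimal
$N^{-1}$, and in Section \ref{sec:wd} we obtain the existence of $\St_\pi$ for every $\pi$.

\section{Notation and definitions}
\label{sec:NotDef}

\subsection{Partitions.}
Write $[m] = \set{1, \ldots, m}$, and let $\Part(m)$ be the lattice of partitions of $[m]$,
in which $\tau \leq \sigma$ means that $\tau$ refines $\sigma$. The number of classes of
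$\pi$ is $\abs{\pi}$, and its mirror image is $\pi^{op}$. A \emph{crossing} of $\pi$ is a
quadruple $a < b < c < d$ with $a, c$ in one class and $b, d$ in another. The partitions
without crossings form the set $\NC(m)$. The smallest point of a class is its
\emph{opener} and the largest is its \emph{closer}; a singleton is both.

\subsection{Diagonals.}
We think of $w = (w_1, \ldots, w_m) \in [N]^m$ as a word. Its \emph{pattern} is the
partition of $[m]$ in which $u$ and $v$ share a class exactly when $w_u = w_v$. For
$\pi \in \Part(k)$, the diagonal $[N]^k_\pi$ is the set of words with pattern $\pi$.

\subsection{Processes with free increments.}
\label{sec:proc}
Let $\mathcal{A}$ be a von Neumann algebra with a faithful normal tracial state $\phi$, and
let $r_p$ denote the $p$-th free cumulant. Throughout, $X_1, \ldots, X_N$ are freely
independent self-adjoint elements of $\mathcal{A}$ with sum $X$, and
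\begin{equation}
\label{scale}
r_p(X_j) = t_j \, r_p(X) \quad \text{for all } p \geq 1, \qquad \text{where } t_j \geq 0, \
\sum_{j=1}^N t_j = 1.
\end{equation}
Put $\delta = \max_j t_j$. Since free cumulants are additive, \eqref{scale} holds with
$t_j = 1/N$ whenever the $X_j$ are identically distributed. This covers every triangular
array allowed in \cite{Ans00}. It also holds, with $t_j = \abs{I_j}/\abs{A}$, for the
increments $X_j = X_{I_j}$ of a bounded stationary process with free increments over any
subdivision $I_1, \ldots, I_N$ of a set $A$. Here $A$ and the $I_j$ are finite unions of
bounded half-open intervals.

For a set of words $F \subset [N]^m$, let
\begin{equation*}
S(F) = \sum_{w \in F} X_{w_1} X_{w_2} \cdots X_{w_m}.
\end{equation*}

\begin{Defn}[\cite{Ans00,Ans02}]
For $\pi \in \Part(k)$, set $S_\pi = S([N]^k_\pi)$. The \emph{stochastic measure} $\St_\pi$
is the limit of $S_\pi$ in the operator norm, as $\delta \rightarrow 0$ with $X$ fixed. The
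\emph{product measure} $\Prod_\pi$ is the limit of $\sum_{\sigma \geq \pi} S_\sigma$.
\end{Defn}

\subsection{Moments and noncrossing cumulants.}
We use the following standard facts \cite[Lectures 3, 9, 11 and 13]{NS06}.
\begin{enumerate}
\item[(a)] For $S \in \mathcal{A}$, $\norm{S} = \lim_{n \rightarrow \infty}
\phi((S S^\ast)^n)^{1/2n}$.
\item[(b)] (The moment-cumulant formula for free variables.)
\begin{equation*}
\phi(X_{w_1} \cdots X_{w_m}) = \sum_\tau \prod_{V \in \tau} r_{\abs{V}}(X_{w_V}),
\end{equation*}
where $\tau$ runs over those partitions in $\NC(m)$ for which $w$ has a constant value $w_V$
on each class $V$.
\item[(c)] $\abs{\NC(m)} \leq 4^m$ and $\abs{r_p(X)} \leq (16 \norm{X})^p$.
\end{enumerate}

Given $\tau \in \NC(m)$, label its classes independently at random, using the letter $j$
with probability $t_j$, and give each point of $[m]$ the label of its class. Let
$\Prob_\tau$ be the law of the resulting word. Summing (b) over a set $J \subset [N]^m$ and
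using \eqref{scale}, we get
\begin{equation*}
\phi(S(J)) = \sum_{\tau \in \NC(m)} \Prob_\tau(J) \prod_{V \in \tau} r_{\abs{V}}(X).
\end{equation*}
So by (c),
\begin{equation}
\label{bound}
\abs{\phi(S(J))} \leq (64 \norm{X})^m \max_{\tau \in \NC(m)} \Prob_\tau(J).
\end{equation}

\section{Crossing diagonals}
\label{sec:main}

\begin{Lemma}
\label{lem:alt}
Let $w$ be a word that is constant on the classes of a noncrossing partition $\tau$. Suppose
that $b < c$, that $w_b \neq w_c$, and that neither of these letters occurs strictly between
$b$ and $c$. Then $c$ is an opener of $\tau$ or $b$ is a closer of $\tau$.
\end{Lemma}

\begin{proof}
Otherwise the class of $c$ contains a point $c' < c$, and the class of $b$ contains a point
$b' > b$. The hypothesis on the letters gives $c' < b < c < b'$, a crossing of $\tau$.
\end{proof}

\begin{Thm}
\label{thm:main}
If $\pi \in \Part(k)$ has a crossing, then
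\begin{equation*}
\norm{S_\pi} \leq (64 \norm{X})^k \sqrt{\delta}.
\end{equation*}
In particular, $\St_\pi = 0$.
\end{Thm}

\begin{proof}
Cut $[2nk]$ into $2n$ consecutive \emph{windows} of length $k$. Then
$(S_\pi S_\pi^\ast)^n = S(J)$, where $J$ consists of the words whose patterns on the
windows are $\pi, \pi^{op}, \ldots, \pi, \pi^{op}$. In each window, fix a crossing
$a < b < c < d$ of its pattern with $c - b$ minimal. Every $w \in J$ satisfies
\begin{equation*}
w_a = w_c \neq w_b = w_d.
\end{equation*}
Neither letter occurs strictly between $b$ and $c$, since such an occurrence could replace
$b$ or $c$ in the crossing.

Fix $\tau \in \NC(2nk)$ with $\Prob_\tau(J) > 0$, so that some $w \in J$ is constant on its
classes. By Lemma \ref{lem:alt}, in each window $c$ is an opener or $b$ is a closer of
$\tau$. One of these alternatives holds in at least $n$ windows.

If it is the first, draw the labels of the classes of $\tau$ in increasing order of their
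openers. When we reach a class opened by one of the points $c$, the class containing the
corresponding $a < c$ already has its label. For the word to lie in $J$ the new label must
repeat that one, and given all the earlier draws this has probability at most $\delta$.
There are at least $n$ such draws, so $\Prob_\tau(J) \leq \delta^n$. If it is the second
alternative, draw the labels in decreasing order of the closers, and use $w_b = w_d$ to get
the same bound.

Now \eqref{bound} gives $\phi((S_\pi S_\pi^\ast)^n) \leq (64 \norm{X})^{2nk} \delta^n$. Take
$2n$-th roots and apply (a).
\end{proof}

\section{The rate of convergence}
\label{sec:rate}

\subsection{The optimal exponent}
The square root in Theorem \ref{thm:main} can be removed by taking the outer points of the
crossing into account as well.

\begin{Lemma}
\label{lem:cut}
Let $\tau \in \NC(m)$, $\sigma \in \Part(m)$ and $\tau \leq \sigma$. If each of $q$ disjoint
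intervals of $[m]$ contains a crossing of $\sigma$, then $\abs{\tau} - \abs{\sigma} \geq q$.
\end{Lemma}

\begin{proof}
Every opener of $\sigma$ is an opener of $\tau$. Call the other $\abs{\tau} - \abs{\sigma}$
openers of $\tau$ \emph{extra}, and define the $\abs{\tau} - \abs{\sigma}$ extra closers
likewise. It suffices to show that in each of the $q$ intervals, the numbers of extra
openers and of extra closers add up to at least $2$.

In such an interval choose a crossing $a < b < c < d$ of $\sigma$, minimizing first $c - b$
and then $d - a$. Then $a, c$ are consecutive points of their class of $\sigma$, and so are
$b, d$. Lemma \ref{lem:alt} applies to a word with pattern $\sigma$, so after a reflection
we may assume that $c$ opens a class $V$ of $\tau$. This opener is extra.

If $a$ is a closer or $d$ is an opener of $\tau$, it is extra too, and we are done.
Otherwise, the classes of $a$ and of $d$ in $\tau$ contain points $a' > a$ and $d' < d$,
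respectively. Both classes differ from $V$, and so $a < c < a'$ and $d' \leq b < c < d$.
Since $\tau$ is noncrossing, the closer $e$ of $V$ satisfies $e < a'$ and $e < d$. The first
inequality makes $e$ an extra closer, and the second places it in our interval.
\end{proof}

\begin{Prop}
\label{prop:rate}
If $\pi \in \Part(k)$ has a crossing, then $\norm{S_\pi} \leq (64 \norm{X})^k \delta$.
\end{Prop}

\begin{proof}
Take $J$ and $\tau$ as in the proof of Theorem \ref{thm:main}. Let $\sigma$ be the join in
$\Part(2nk)$ of $\tau$ with the partition formed by placing $\pi, \pi^{op}, \ldots, \pi,
\pi^{op}$ side by side. A word in $J$ that is constant on the classes of $\tau$ is constant
on those of $\sigma$. Such a word exists, and it has $w_b \neq w_c$ in each window. So the
$2n$ chosen crossings are crossings of $\sigma$, and $\abs{\tau} - \abs{\sigma} \geq 2n$ by
Lemma \ref{lem:cut}. The probability that $l$ independent labels agree is
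$\sum_j t_j^l \leq \delta^{l-1}$. Applying this within each class of $\sigma$ gives
$\Prob_\tau(J) \leq \delta^{\abs{\tau} - \abs{\sigma}} \leq \delta^{2n}$, and we conclude by
\eqref{bound} and (a).
\end{proof}

\subsection{Free Brownian motion}
\label{sec:BM}
Let the $X_j$ be centered semicircular elements of variance $1/N$, so that $\delta = 1/N$.
By freeness, the products $X_{w_1} \cdots X_{w_k}$ in which neighboring letters differ are
orthogonal in $L^2(\phi)$, and each has squared norm $N^{-k}$. So if no class of $\pi$
contains two neighbors,
\begin{equation}
\label{lower}
\norm{S_\pi}^2 \geq \phi(S_\pi S_\pi^\ast) = N (N-1) \cdots (N - \abs{\pi} + 1) \, N^{-k}.
\end{equation}
For $\pi = \set{(1,3), (2,4)}$ the right-hand side is asymptotic to $N^{-2}$. Hence the
power of $\delta$ in Proposition \ref{prop:rate} cannot be raised.

Let $\cut(\pi)$ be the minimum of $\abs{\tau} - \abs{\pi}$ over noncrossing
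$\tau \leq \pi$; this number is written $c(\pi)$ in \cite{Ans00}. The proof of Theorem 1
there asserts the bound $\norm{S_\pi} = O(N^{-\cut(\pi)})$, which is not part of the
statement of that theorem. This bound does not hold in general. Take
$\pi = \set{(1,4), (2,5), (3,6)}$. A noncrossing refinement keeps at most one of the three
pairs, so $\cut(\pi) = 2$, whereas \eqref{lower} gives
$\norm{S_\pi} \geq (1 - o(1)) N^{-3/2}$. The same example refutes the intermediate claim
that $\cut(\sigma) \geq 2n \cut(\pi)$ for the patterns $\sigma$ of words in $J$. Indeed, for
$n = 1$ the pattern $\sigma$ of $123123\,321321$ is refined by six nested pairs, so
$\cut(\sigma) \leq 3$. Lemma \ref{lem:cut} provides the valid substitute
$\cut(\sigma) \geq 2n$.

\section{The existence of the limits}
\label{sec:wd}

Fix a process and a set $A$ as in Section \ref{sec:proc}. We write $S_\pi(\mathcal{S})$ and
$\delta(\mathcal{S})$ to show the dependence on the subdivision $\mathcal{S}$ of $A$. In
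\cite[Section 6]{Ans00} and \cite{Ans02}, the convergence of $S_\pi(\mathcal{S})$ for
noncrossing $\pi$ is obtained by passing to a common refinement and comparing with the free
Poisson process, which is analyzed separately. We keep the first step. Lemma \ref{lem:alt}
replaces the second.

\begin{Thm}
\label{thm:exist}
Let $\pi \in \Part(k)$, and let $\mathcal{T}$ be a refinement of $\mathcal{S}$. Then
\begin{equation*}
\norm{S_\pi(\mathcal{S}) - S_\pi(\mathcal{T})} \leq k (k-1) (64 \norm{X})^k
\sqrt{\delta(\mathcal{S})}.
\end{equation*}
\end{Thm}

\begin{proof}
Let $X_1, \ldots, X_N$ be the increments over $\mathcal{T}$. Write $i \approx j$ if the
$i$-th and $j$-th pieces of $\mathcal{T}$ lie in the same piece of $\mathcal{S}$. The
weights $t_j$ in one equivalence class add up to at most $\delta(\mathcal{S})$. We have
$S_\pi(\mathcal{T}) = S(D)$ with $D = [N]^k_\pi$. By additivity $S_\pi(\mathcal{S}) = S(G)$,
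where $G$ is the set of words in which $w_u \approx w_v$ exactly when $u$ and $v$ share a
class of $\pi$. So the difference to be estimated is
$S(G \setminus D) - S(D \setminus G)$.

A word in $G \setminus D$ or in $D \setminus G$ has positions $b < c$ with
$w_b \approx w_c$ and $w_b \neq w_c$. Choose the leftmost such pair among those with $c - b$
minimal. Then neither letter occurs strictly between $b$ and $c$. Sorting the words of each
of the two sets by this pair produces at most $k(k-1)$ sets $F$, and it remains to show that
$\norm{S(F)} \leq (64 \norm{X})^k \sqrt{\delta(\mathcal{S})}$ for each of them.

Write $(S(F) S(F)^\ast)^n = S(J)$. Each of the $2n$ windows has a fixed pair $b < c$, a copy
of the chosen pair or of its mirror image, with the above properties for all $w \in J$. Let
$\tau \in \NC(2nk)$ and $\Prob_\tau(J) > 0$. By Lemma \ref{lem:alt}, either $c$ is an opener
in at least $n$ windows, or $b$ is a closer in at least $n$ windows. Draw the labels in the
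corresponding order, as in Theorem \ref{thm:main}. At $n$ of the draws, the condition
$w_b \approx w_c$ confines the new label to the equivalence class of an earlier one. Hence
$\Prob_\tau(J) \leq \delta(\mathcal{S})^n$, and \eqref{bound} and (a) finish the proof.
\end{proof}

\begin{Cor}[\cite{Ans00,Ans02}]
For every $\pi \in \Part(k)$, the limits $\St_\pi$ and $\Prod_\pi$ along subdivisions of $A$
exist in norm, and
\begin{equation*}
\Prod_\pi = \sum_{\substack{\sigma \in \NC(k) \\ \sigma \geq \pi}} \St_\sigma.
\end{equation*}
\end{Cor}

\begin{proof}
Any two subdivisions have a common refinement, so by Theorem \ref{thm:exist} each
$S_\sigma(\mathcal{S})$ is Cauchy as $\delta(\mathcal{S}) \rightarrow 0$. Sum over
$\sigma \geq \pi$, and discard the crossing partitions by Theorem \ref{thm:main}.
\end{proof}

\end{document}
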